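\documentclass[12pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ann}{\operatorname{ann}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Descent of local projectivity]{Local projectivity is not a local property}
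\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines when locally projective modules, that is,
the flat strict Mittag-Leffler modules of Raynaud and Gruson,
satisfy descent. A faithfully flat ring map which is countably
presented or has Noetherian source is shown to descend local
projectivity if and only if it splits as a map of modules. Over a
Noetherian domain that is not complete local, the same criterion
holds for all ring maps. In particular, local projectivity is not
Zariski local, already over the integers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The projective case}
Let $R \to S$ be a faithfully flat map of commutative rings and
$M$ be an $R$-module. Raynaud and Gruson proved that $M$ is
projective as soon as the $S$-module $S \otimes_R M$ is so
\cite{RG,Perry}. In particular, projectivity can be checked on a
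Zariski cover, which answered a question of Grothendieck.

Their paper studies two weaker properties:
\[
 \text{projective} \Rightarrow
 \text{flat strict Mittag-Leffler} \Rightarrow
 \text{flat Mittag-Leffler}.
\]
The last one descends as well, and this is the main step in their
proof. The middle one means that every $m \in M$ can be written as
\begin{equation}\label{dualbasis}
 m = \varphi_1(m) m_1 + \cdots + \varphi_l(m) m_l
\end{equation}
with $\varphi_i \in \Hom_R(M,R)$ and $m_i \in M$ that may depend
on $m$. Following Zimmermann-Huisgen \cite{ZH}, we call such
modules \emph{locally projective}. The word ``locally'' refers to
the elements of $M$ and not to the spectrum of $R$, so one is led
to ask:

\begin{question}
Is local projectivity a Zariski local property? More generally,
along which ring maps does it descend?
\end{question}

It is easy to see that some faithfully flat maps fail to descend
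it. Over a complete local ring, all flat Mittag-Leffler modules
are locally projective, while this is false over $\Z_{(p)}$. This
argument says nothing about Zariski, \'etale or fppf covers, and
for these the question has to our knowledge remained open.

\subsection{Faithfully flat maps}
We say that $R \to S$ \emph{descends local projectivity} if every
$R$-module $M$ for which $S \otimes_R M$ is locally projective
over $S$ is itself locally projective. We say that it
\emph{splits} if there is an $R$-linear map $\tau \colon S \to R$
with $\tau(1) = 1$. Our first result applies to all fppf covers of
all rings:

\begin{theorem}\label{main1}
Let $S$ be a faithfully flat and countably presented algebra over
a commutative ring $R$. Then $R \to S$ descends local projectivity
if and only if it splits.
\end{theorem}

\subsection{The basic example}
The cover $\Z \to \Z[1/2] \times \Z[1/3]$ does not split, so the
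first part of the question has a negative answer. In fact, a
module can be locally projective on every proper open subset and
yet have too few functionals to separate its elements:

\begin{theorem}\label{integers}
There is a torsion-free abelian group $M$ of cardinality at most
$2^{\aleph_0}$ such that $M[1/n]$ is a locally projective
$\Z[1/n]$-module for all $n \ge 2$, while $M$ does not embed into
any product of copies of $\Z$.
\end{theorem}

\subsection{Noetherian rings}
For a Noetherian ring $R$, we need no assumption on $S$. Call a
ring \emph{complete} if it is a finite product of complete
Noetherian local rings, and let $\fc \subseteq R$ be the largest
ideal for which $R/\ann(\fc)$ is complete (see
Section~\ref{completesec}).

\begin{theorem}\label{main2}
For a Noetherian ring $R$ and any commutative $R$-algebra $S$, the
following are equivalent:
\begin{enumerate}
\item Every flat Mittag-Leffler $R$-module $M$ for which
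$S \otimes_R M$ is locally projective is locally projective.
\item There is an $R$-linear map $\tau \colon S \to R/\fc$ with
$\tau(1) = 1$.
\end{enumerate}
In particular, if $R$ is a domain that is not complete local, then
$R \to S$ descends local projectivity if and only if it splits.
\end{theorem}

As a consequence, the usual topologies detect three familiar
classes of rings:

\begin{theorem}\label{topologies}
Over a Noetherian ring $R$, local projectivity descends
\begin{enumerate}
\item along all Zariski covers if and only if $R$ is a finite
product of local rings,
\item along all \'etale covers, or equivalently along all fppf
covers, if and only if $R$ is a finite product of henselian local
rings, and
\item along all faithfully flat maps if and only if $R$ is a
finite product of complete local rings.
\end{enumerate}
\end{theorem}

We do not decide what happens for a faithfully flat algebra that
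is not countably presented over a ring that is not Noetherian.

\subsection{Motivation and earlier work}
The question belongs to two lines of research.

First, Drinfeld proposed projective and flat Mittag-Leffler
modules as models for vector bundles of infinite rank
\cite{Drinfeld}. Zariski locality has since been established for
restricted flat Mittag-Leffler modules by Estrada, Guil Asensio
and Trlifaj \cite{EGT}, and for further relative versions by Ben
Yassine and Trlifaj \cite{BYT}. Theorem~\ref{integers} shows that
the strict Mittag-Leffler condition cannot be added to this list.

Second, local projectivity is often the property that applications
require, because it supplies functionals. It allows one to treat
comodules over a coring as modules over the dual ring \cite{BW}.
Kr\"ahmer and Mahaman use it to restrict coproducts along
localisations \cite{KM}. Under the name Ohm--Rush trace, it enters
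the study of the Frobenius map \cite{DET}.

Our construction also has predecessors. The modules in
Section~\ref{treesec} are a variant of the tree modules with which
\v{S}aroch and Trlifaj \cite{SaT}, Sl\'avik and Trlifaj \cite{SlT}
and \v{S}aroch \cite{Saroch} compare extensions of countably
presented flat modules with extensions of flat Mittag-Leffler
modules. We apply such trees also to $R^\N/R^{(\N)}$, and glue
them in a way that controls both the $R$-valued and the $S$-valued
functionals. Lemma~\ref{nosum} is a slenderness argument of the
kind that goes back to Specker \cite{Specker}.

\subsection{Structure of the paper}
Sections~\ref{lpsec} and~\ref{completesec} collect background on
locally projective modules and on complete rings.
Section~\ref{treesec} contains the main construction. It is used
in Section~\ref{descentsec} to prove Theorems~\ref{main1}
and~\ref{main2}. Section~\ref{applsec} derives
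Theorems~\ref{topologies} and~\ref{integers} and discusses finite
covers.

\subsection{Conventions}
Rings and algebras are commutative and unital. The letter $R$
always denotes a ring and $S$ an $R$-algebra. Unadorned tensor
products, modules and linear maps are over $R$, and
$M^* \coloneqq \Hom_R(M,R)$. We identify linear maps $M \to S$
with $S$-linear functionals on $S \otimes M$. The direct sum and
the product of countably many copies of $R$ are written $R^{(\N)}$
and $R^\N$, and $e_0, e_1, \ldots$ is the standard basis of the
former. Fields and the zero ring count as complete.

\section{Locally projective modules}\label{lpsec}
This section fixes terminology and records the standard facts that
we need. Proofs are included where they are short.

\subsection{Dual bases}
It will be useful to prescribe which functionals may occur
in~\eqref{dualbasis}. We take this relative notion from
\cite{Vercruysse} and \cite[Section~5.1]{KM}.

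\begin{definition}
Let $\Phi \subseteq M^*$. The module $M$ is
\emph{$\Phi$-locally projective} if each $m \in M$ satisfies an
equation~\eqref{dualbasis} with all $\varphi_i \in \Phi$.
\end{definition}

Local projectivity is the case $\Phi = M^*$. In terms of the ideal
\[
 \Tr_M(m) \coloneqq \{\varphi(m) \mid \varphi \in M^*\},
\]
it says that $m \in \Tr_M(m) M$ for all $m$.

\begin{lemma}\label{finitesets}
Let $M$ be locally projective. Then $M$ is flat, and for each
finite subset $X \subseteq M$ there are $\varphi_i \in M^*$ and
$m_i \in M$ such that \eqref{dualbasis} holds for all $m \in X$
simultaneously.
\end{lemma}
\begin{proof}
This goes back to \cite{OR,ZH}; see \cite[Section~5.1]{KM} for a
complete proof.
\end{proof}

It follows that local projectivity is preserved by base change. It
is also preserved by direct sums, directly from the definition.

\begin{lemma}\label{unimodular}
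Let $M$ be locally projective and let $x \in M$ be a basis of a
pure free submodule of rank one. Then $\varphi(x) = 1$ for some
$\varphi \in M^*$.
\end{lemma}
\begin{proof}
By purity, $x \in \Tr_M(x)M \cap Rx = \Tr_M(x)x$. Hence
$1 \in \Tr_M(x)$.
\end{proof}

\subsection{Extensions}
An extension of locally projective modules is locally projective
if enough functionals on the submodule extend:

\begin{lemma}\label{extension}
Let $B \subseteq M$ be a submodule and let $\Phi \subseteq B^*$ be
the set of functionals that extend to $M$. If $B$ is
$\Phi$-locally projective and $M/B$ is locally projective, then so
is $M$.
\end{lemma}
\begin{proof}
Let $m \in M$. Lifting an equation~\eqref{dualbasis} from $M/B$,
we find $\varphi_i \in M^*$ and $m_i \in M$ with
\[
 b \coloneqq m - \sum_i \varphi_i(m) m_i \in B.
\]
By assumption, $b = \sum_j \psi_j(b) b_j$ for some
$\psi_j \in M^*$ and $b_j \in B$. Each coefficient
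$\psi_j(b) = \psi_j(m) - \sum_i \varphi_i(m)\psi_j(m_i)$ lies in
$\Tr_M(m)$, so $m \in \Tr_M(m) M$.
\end{proof}

\subsection{Flat Mittag-Leffler modules}
The following characterisation from
\cite[Part~II, Section~2.2]{RG} can serve as a definition:

\begin{definition}
A module is \emph{flat Mittag-Leffler} if each of its finite
subsets lies in a countably generated, projective and pure
submodule.
\end{definition}

\begin{proposition}\label{ML}
Locally projective modules are flat Mittag-Leffler. The class of
flat Mittag-Leffler modules is closed under extensions and under
base change.
\end{proposition}
\begin{proof}
See \cite[Part~II, Sections~2.1--2.3]{RG}.
\end{proof}

\section{Complete rings}\label{completesec}
In this section, $R$ is Noetherian. We first introduce the ideal
$\fc$ from Theorem~\ref{main2} and recall that maps with values in
it are easy to extend. We then show that $R/\fc$ has the opposite
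behaviour.

\subsection{The complete part of a ring}

\begin{definition}
A finitely generated module $N$ is \emph{complete} if the ring
$R/\ann(N)$ is complete.
\end{definition}

\begin{lemma}\label{serre}
Submodules, quotients and extensions of complete modules are
complete.
\end{lemma}
\begin{proof}
Quotients of complete rings are complete. So it suffices to show
that $R/IJ$ is complete if $R/I$ and $R/J$ are. This ring is
semilocal; let $\mathfrak r$ be its Jacobson radical. The outer
terms of
\[
 0 \to I/IJ \to R/IJ \to R/I \to 0
\]
are finitely generated over $R/J$ and $R/I$, respectively, hence
$\mathfrak r$-adically complete. As completion is exact on
finitely generated modules, $R/IJ$ is $\mathfrak r$-adically
complete. It is therefore a finite product of complete local
rings.
\end{proof}

Thus $R$ has a largest ideal $\fc$ that is a complete module, and
$R/\fc$ has no nonzero complete submodule. If $R$ is a domain that
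is not complete local, then $\fc = 0$.

\begin{lemma}\label{pureinj}
\begin{enumerate}
\item A complete module $N$ is pure-injective. In particular,
$\Ext^1_R(M,N) = 0$ for every flat module $M$.
\item Over a complete ring, every flat Mittag-Leffler module is
locally projective.
\end{enumerate}
\end{lemma}
\begin{proof}
``(1)'': A finitely generated module over a complete local ring is
a Matlis dual, hence pure-injective. Pure-injectivity is preserved
by finite products and by restriction of scalars. Finally, an
extension with flat cokernel is pure.

``(2)'': We may assume that the ring is local, so that projective
modules are free. Then each element lies in a pure submodule that
is free of finite rank. By (1), this submodule is a direct
summand.
\end{proof}

\subsection{Infinite sums}

\begin{lemma}\label{nosum}
Let $E$ be a finitely generated module without nonzero complete
submodules. If a linear map $\psi \colon R^\N \to E$ takes the
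same value $r$ on all $e_n$, then $r = 0$.
\end{lemma}
\begin{proof}
Suppose that $r \ne 0$. After multiplying $\psi$ by a scalar, we
may assume that $\fp \coloneqq \ann(r)$ is prime.

Let $I$ be an ideal, and let $(s_n)$ be a sequence in $R$ with
$s_0 = 0$ and $a_n \coloneqq s_{n+1} - s_n \in I^n$. Put
$z \coloneqq \psi(a_0,a_1,\ldots)$. Since $I^n$ is finitely
generated, the sequence $(0,\ldots,0,a_n,a_{n+1},\ldots)$ lies in
$I^n R^\N$. Therefore,
\begin{equation}\label{limit}
 z - s_n r \in I^n E \quad \text{for all } n.
\end{equation}

Assume first that $\fp$ lies in two distinct maximal ideals $\fm$
and $\fn$. Take $I = \fm\fn$, and choose $s_n$ congruent to $1$
modulo $\fm^n$ and to $0$ modulo $\fn^n$. By~\eqref{limit} and
Krull's intersection theorem, $z = r$ in $E_\fm$ and $z = 0$ in
$E_\fn$. Hence $r = 0$ in $E_\fp$, which contradicts
$\ann(r) = \fp$.

So $\fp$ lies in a unique maximal ideal $\fm$, and
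$R_\fm r \cong R/\fp$. Take $I = \fm$. Every element of the
completion of $R/\fp$ is the limit of a sequence $(s_n)$ as above.
By~\eqref{limit} and Krull's theorem for $(E/Rr)_\fm$, we have
$z = sr$ in $E_\fm$ for some $s \in R$. Then
\[
 (s - s_n) r \in \fm^n E_\fm \cap R_\fm r,
\]
and the Artin--Rees lemma shows that $(s_n)$ converges to $s$ in
$R/\fp$. Thus $Rr \cong R/\fp$ is a nonzero complete submodule of
$E$, a contradiction.
\end{proof}

\section{Tree modules}\label{treesec}
Here $R$ is again arbitrary. We start from an inclusion
$D \subseteq P$ of modules of sequences. Its cokernel is usually
far from being locally projective. Our aim is to replace it by an
inclusion $D \subseteq T$ with locally projective cokernel,
without changing which functionals on $D$ extend.

\subsection{Modules of sequences}
Let $F_0, F_1, \ldots$ be free modules of finite rank with chosen
bases. An element $p$ of a product of such modules has
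coordinates, and we write $\fa(p)$ for the ideal they generate.

\begin{definition}
A \emph{module of sequences} is a submodule $P$ with
\[
 D \coloneqq \bigoplus_n F_n \subseteq P \subseteq \prod_n F_n
\]
that is locally projective relative to the coordinate functionals.
In other words, $p \in \fa(p) P$ for all $p \in P$.
\end{definition}

Each of our two descent theorems uses one of the following
examples.

\begin{example}\label{exproduct}
If $R$ is Noetherian, then $P = R^\N$ is a module of sequences,
with $F_n = R$. Indeed, $\fa(p)$ has finitely many generators
$a_1,\ldots,a_l$. Expressing each coordinate of $p$ in terms of
these gives $p = \sum_i a_i q_i$ with $q_i \in R^\N$.
\end{example}

\begin{example}\label{exflat}
Let $N$ be a countably presented flat module. By Lazard's theorem
\cite[Chapter~I]{Lazard}, it is the colimit of a sequence of maps
$g_n \colon F_n \to F_{n+1}$ between free modules of finite rank.
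For $v \in F_n$, put
\[
 y_n(v) \coloneqq (0,\ldots,0,v,g_n v, g_{n+1}g_n v,\ldots),
\]
and let $P$ be the image of
$(y_n)_n \colon \bigoplus_n F_n \to \prod_n F_n$. If
$p = \sum_n y_n(v_n)$, then
\[
 v_0 = p_0, \qquad v_{n+1} = p_{n+1} - g_n p_n.
\]
Hence this map is injective, so $P$ is free, and
$p \in \fa(p) P$. The element $y_n(v) - y_{n+1}(g_n v)$ is just
$v \in F_n \subseteq D$. Therefore $D \subseteq P$, and
$P/D \cong N$.
\end{example}

\subsection{The tree}
Fix a module of sequences $P$ and an infinite cardinal $\kappa$.
Let $A$ be the set of pairs $(\alpha,\alpha')$ of distinct
elements of $\kappa$. We call the elements of $A^n$ the
\emph{nodes} of level $n$ and those of $A^\N$ the \emph{branches}.
The first $n$ terms of a branch $\eta$ form a node $\eta|n$.

For each node $w$ of level $n$ and each $\alpha \in \kappa$, let
$F_{w,\alpha}$ be a copy of $F_n$, and set
\[
 F \coloneqq \bigoplus_{w,\alpha} F_{w,\alpha} \subseteq
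 \hat F \coloneqq \prod_{w,\alpha} F_{w,\alpha}.
\]
A branch $\eta = ((\alpha_n,\alpha'_n))_{n \ge 0}$ defines a
linear map $\iota_\eta \colon P \to \hat F$ as follows: for each
$n$, the component of $\iota_\eta(p)$ in $F_{\eta|n,\alpha_n}$ is
$p_n$ and the one in $F_{\eta|n,\alpha'_n}$ is $-p_n$. All other
components are zero.

\begin{definition}
The \emph{tree module} of $P$ is
$L \coloneqq F + \sum_\eta \iota_\eta(P) \subseteq \hat F$.
\end{definition}

\begin{lemma}\label{treelp}
The module $L$ is locally projective, and there is a linear map
$\pi \colon L \to P/D$ with $\pi(F) = 0$ and
$\pi(\iota_\eta(p)) = p + D$ for all $\eta$ and $p$.
\end{lemma}
\begin{proof}
Write $l \in L$ as
\[
 l = f + \iota_{\eta_1}(p^1) + \cdots + \iota_{\eta_s}(p^s)
\]
with $f \in F$, $p^j \in P$ and distinct branches $\eta_j$. Choose
$m$ such that $f$ is supported in levels below $m$ and the nodes
$\eta_j|m$ are distinct. Since $D \subseteq P$ and
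$\iota_\eta(D) \subseteq F$, we may move the first $m$ components
of each $p^j$ into $f$. This does not change the classes
$p^j + D$.

After that, the $s+1$ summands have pairwise disjoint supports. So
$\fa(f)$ and all $\fa(p^j)$ are contained in $\fa(l)$. As
$f \in \fa(f)F$ and $p^j \in \fa(p^j)P$, we obtain
$l \in \fa(l) L$. Thus $L$ is locally projective relative to the
coordinate functionals of $\hat F$.

The disjointness of the supports also shows that $l = 0$ forces
$p^j + D = 0$ for all $j$. Hence $\pi$ is well defined.
\end{proof}

Now consider the pullback
\[
 T \coloneqq \{(p,l) \in P \oplus L \mid p + D = \pi(l)\}.
\]
Identifying $d \in D$ with $(d,0)$, we have $T/D \cong L$.

\begin{lemma}\label{sameext}
Let $\beta \colon D \to E$ be a linear map.
\begin{enumerate}
\item If $\beta$ extends to $P$, then it extends to $T$.
\item If $|E| < \kappa$, the converse holds as well.
\end{enumerate}
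\end{lemma}
\begin{proof}
``(1)'': Compose an extension with the projection $T \to P$.

``(2)'': Let $\gamma \colon T \to E$ extend $\beta$. Since
$(0,f) \in T$ for all $f \in F$, restriction of $\gamma$ to
$F_{w,\alpha}$ gives a map $\gamma_{w,\alpha} \colon F_n \to E$
for each node $w$ of level $n$. There are fewer than $\kappa$
linear maps $F_n \to E$. So for each $w$, there is a pair
$(\alpha,\alpha') \in A$ with
$\gamma_{w,\alpha} = \gamma_{w,\alpha'}$. Starting at the node of
level $0$ and appending such a pair at each step, we obtain a
branch $\eta$ with
\[
 \gamma(0,\iota_\eta(d)) = 0 \quad \text{for all } d \in D.
\]
Then $p \mapsto \gamma(p,\iota_\eta(p))$ is an extension of
$\beta$ to $P$.
\end{proof}

\subsection{Gluing}
We can now impose any set of extension problems on a given module
at once:

\begin{proposition}\label{gluing}
Let $P$ be a module of sequences, $\kappa$ be an infinite
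cardinal, $B$ be a module and $\U$ be a set of linear maps
$D \to B$. Then there is a module $M \supseteq B$ such that $M/B$
is locally projective and the following holds for every linear map
$\beta \colon B \to E$:
\begin{enumerate}
\item If $\beta u$ extends to $P$ for all $u \in \U$, then $\beta$
extends to $M$.
\item If $|E| < \kappa$, the converse holds as well.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M$ be the pushout of the inclusion
$\bigoplus_{u \in \U} D \subseteq \bigoplus_{u \in \U} T$ along
the map $\bigoplus_{u \in \U} D \to B$ whose components are the
$u$. Then $B$ embeds into $M$, and
$M/B \cong \bigoplus_{u \in \U} L$ is locally projective by
Lemma~\ref{treelp}. By the universal property of the pushout,
$\beta$ extends to $M$ if and only if every $\beta u$ extends to
$T$. Now apply Lemma~\ref{sameext}.
\end{proof}

Since $M/B$ is flat, $B$ is pure in $M$. In particular,
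$S \otimes B$ is a submodule of $S \otimes M$ for every algebra
$S$, and the quotient is a locally projective $S$-module.

\section{Descent}\label{descentsec}
This section contains the proofs of Theorems~\ref{main1}
and~\ref{main2}. In both, we use Proposition~\ref{gluing} to build
a single test module $M$ for which $S \otimes M$ is locally
projective, and extract $\tau$ from a functional on $M$.

\subsection{Split maps}
We begin with the easy direction.

\begin{lemma}\label{modulo}
Let $I \subseteq R$ be an ideal and $\tau \colon S \to R/I$ be a
linear map with $\tau(1) = 1$. If $S \otimes M$ is locally
projective and $X \subseteq M$ is finite, then there are linear
maps $\psi_i \colon M \to R/I$ and elements $m_i \in M$ with
\[
 m \equiv \sum_i \psi_i(m) m_i \pmod{IM}
 \quad \text{for all } m \in X.
\]
In particular, a split map descends local projectivity.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{finitesets} to $1 \otimes X$. The $S$-module
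$S \otimes M$ is generated by $1 \otimes M$, so we can absorb
scalars into the functionals and obtain
$\varphi_i \colon M \to S$ and $m_i \in M$ with
\[
 1 \otimes m = \sum_i \varphi_i(m) \otimes m_i
 \quad \text{for all } m \in X.
\]
Now apply $\tau \otimes \mathrm{id}_M$ and put
$\psi_i \coloneqq \tau\varphi_i$. The last claim is the case
$I = 0$.
\end{proof}

\subsection{Faithfully flat maps}

\begin{proof}[Proof of Theorem~\ref{main1}]
``$\Leftarrow$'': This is Lemma~\ref{modulo}.

``$\Rightarrow$'': As $S$ is faithfully flat, $R$ embeds into $S$
and $N \coloneqq S/R$ is flat. A countably presented algebra is
countably presented as a module, so Example~\ref{exflat} provides
a free module of sequences $P$ with $P/D = N$. Lift the projection
$P \to N$ to $h \colon P \to S$. Then $h$ restricts to a map
$u \colon D \to R$.

Let $M$ be given by Proposition~\ref{gluing} for $B = R$,
$\U = \{u\}$ and some infinite $\kappa > |R|$. The composite of
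$u$ with $R \to S$ has the extension $h$. Hence $R \to S$ extends
to $M$, which means that the identity of $S = S \otimes B$ extends
to a functional on $S \otimes M$. By Lemma~\ref{extension},
$S \otimes M$ is locally projective.

By assumption, $M$ is then locally projective.
Lemma~\ref{unimodular} shows that the identity of $B = R$ extends
to $M$, so $u$ extends to a map $h' \colon P \to R$ by
Proposition~\ref{gluing}~(2). The difference $h - h'$ vanishes on
$D$ and induces a section $N \to S$ of the projection. Thus
$R \to S$ splits.
\end{proof}

\subsection{Noetherian rings}
For a general algebra $S$, the module $S/R$ is neither flat nor
countably presented. We therefore use many copies of a
presentation of $S$, and force every functional to respect the
relations in one of them.

\begin{proposition}\label{testmodule}
Let $R$ be Noetherian and $S$ be an $R$-algebra. There are a flat
Mittag-Leffler module $M$ and an element $x \in M$ such that
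\begin{enumerate}
\item $x$ is a basis of a pure free submodule of rank one,
\item $S \otimes M$ is locally projective, and
\item for each $\varphi \in M^*$, there is a linear map
$\tau \colon S \to R/\fc$ with $\tau(1) = \varphi(x) + \fc$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G$ be the free module on the set $S$ and $Rx$ be free of rank
one. Extend the canonical surjection $G \to S$ to $Rx \oplus G$ by
$x \mapsto 1$, and let $K \subseteq Rx \oplus G$ be the kernel.
Fix an uncountable cardinal $\kappa > |R|$ and put
\[
 B \coloneqq Rx \oplus \bigoplus_{i \in \kappa} G_i,
\]
where each $G_i$ is a copy of $G$. Let
$j_i \colon Rx \oplus G \to B$ be the embedding with image
$Rx \oplus G_i$. The copies of the surjection onto $S$ combine to
a map $\sigma \colon B \to S$ with $\sigma(x) = 1$ and
$\sigma(j_i(K)) = 0$ for all $i$.

We take $P = R^\N$ as in Example~\ref{exproduct}. Let $\U$ be the
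set of all maps
\[
 u \colon R^{(\N)} \to B, \qquad u(e_n) = j_{i_n}(k_n),
\]
where $k_0,k_1,\ldots \in K$ and $i_0,i_1,\ldots \in \kappa$ are
pairwise distinct. Let $M$ be the module from
Proposition~\ref{gluing}. It is flat Mittag-Leffler by
Proposition~\ref{ML}.

``(1)'': $Rx$ is a direct summand of $B$, which is pure in $M$.

``(2)'': Let $b$ run through the bases of the $G_i$, and let
$\lambda_b \colon B \to R$ be the corresponding coordinate
functionals. For $u \in \U$, we have $\sigma u = 0$. Also,
$\lambda_b u$ is nonzero on at most one $e_n$, as the $i_n$ are
distinct. So $\sigma u$ and $\lambda_b u$ extend to $R^\N$, and
therefore $\sigma$ and all $\lambda_b$ extend to $M$.

The $S$-module $S \otimes B$ has a basis consisting of $x$ and the
elements $b - \sigma(b)x$. Its coordinate functionals are $\sigma$
and the $\lambda_b$. As these extend to $S \otimes M$,
Lemma~\ref{extension} applies.

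``(3)'': Let $\beta \colon B \to R/\fc$ be induced by $\varphi$.
If $\beta j_i$ vanishes on $K$ for some $i$, then it induces the
desired map on $S = (Rx \oplus G)/K$.

Otherwise, choose for each $i \in \kappa$ an element of $K$ on
which $\beta j_i$ is nonzero. Since $\kappa$ is uncountable and
larger than $|R/\fc|$, some value $r \ne 0$ occurs for infinitely
many $i$. This yields $u \in \U$ with $\beta u(e_n) = r$ for all
$n$. But $\beta$ extends to $M$, so $\beta u$ extends to $R^\N$ by
Proposition~\ref{gluing}~(2). This contradicts Lemma~\ref{nosum}
for $E = R/\fc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
``$(1) \Rightarrow (2)$'': By (1), the module $M$ from
Proposition~\ref{testmodule} is locally projective. So
$\varphi(x) = 1$ for some $\varphi \in M^*$ by
Lemma~\ref{unimodular}, and the proposition provides $\tau$.

``$(2) \Rightarrow (1)$'': Let $M$ be flat Mittag-Leffler with
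$S \otimes M$ locally projective, and let $m \in M$. The ring
$R' \coloneqq R/\ann(\fc)$ is complete, so
$M' \coloneqq R' \otimes M$ is locally projective over $R'$ by
Proposition~\ref{ML} and Lemma~\ref{pureinj}~(2). Let
$\fa \subseteq R$ be the preimage of the ideal
$\Tr_{M'}(1 \otimes m) \subseteq R'$. As $\fa$ contains
$\ann(\fc)$, we have $m \in \fa M$, say
\[
 m = \sum_j a_j x_j, \qquad a_j \in \fa, \ x_j \in M.
\]
Multiplication by an element of $\fc$ is a well-defined map
$R' \to R$, and so turns maps $M \to R'$ into functionals on $M$.
This shows
\begin{equation}\label{ca}
 \fc\fa \subseteq \Tr_M(m).
\end{equation}

Apply Lemma~\ref{modulo} with $I = \fc$ and $X = \{x_j\}$. Since
$\Ext^1_R(M,\fc) = 0$ by Lemma~\ref{pureinj}~(1), the resulting
maps $\psi_i \colon M \to R/\fc$ lift to $\varphi_i \in M^*$. Then
\[
 m - \sum_i \varphi_i(m) m_i
 = \sum_j a_j \Bigl(x_j - \sum_i \varphi_i(x_j) m_i\Bigr)
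 \in \fa\fc M.
\]
Together with~\eqref{ca}, this gives $m \in \Tr_M(m)M$.

Finally, if $R$ is a domain that is not complete local, then
$\fc = 0$. So descent implies splitting by
$(1) \Rightarrow (2)$, and the converse is Lemma~\ref{modulo}.
\end{proof}

For faithfully flat maps, the ideal $\fc$ plays no role:

\begin{corollary}\label{ffnoeth}
A faithfully flat map $R \to S$ with $R$ Noetherian descends local
projectivity if and only if it splits.
\end{corollary}
\begin{proof}
One direction is Lemma~\ref{modulo}. If the map descends local
projectivity, Theorem~\ref{main2} gives $\tau \colon S \to R/\fc$
with $\tau(1) = 1$. As $S$ is flat, Lemma~\ref{pureinj}~(1) lifts
it to $\tau' \colon S \to R$, with $\tau'(1) = 1 + c$ for some
$c \in \fc$. As $R$ is pure in $S$, the same lemma provides
$\tau'' \colon S \to \fc$ with $\tau''(1) = c$. Then
$\tau' - \tau''$ is a splitting.
\end{proof}

\begin{example}
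In general, $\fc$ cannot be dropped from Theorem~\ref{main2}. For
a field $k$ and $R = k[t,\varepsilon]/(\varepsilon^2,t\varepsilon)$,
we have $\fc = R\varepsilon$. So $S = R/\fc = k[t]$ satisfies the
conditions of the theorem, although $R \to S$ is not injective.
\end{example}

\section{Applications}\label{applsec}
It remains to decide which maps split. We do this for the covers
in the usual topologies, discuss finite covers, and end with the
abelian group from Theorem~\ref{integers}.

\subsection{Zariski, \'etale and flat covers}

\begin{proof}[Proof of Theorem~\ref{topologies}]
By Corollary~\ref{ffnoeth}, we have to determine when all covers
of the given kind split.

``(1)'': A Zariski cover of a finite product of local rings has a
section. Conversely, suppose that $R$ is not such a product. Then
some minimal prime $\fp$ lies in two distinct maximal ideals $\fm$
and $\fn$. Indeed, otherwise each irreducible component of the
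spectrum has a single closed point, and grouping the components by
their closed points decomposes $R$ into local rings.

Choose $a \in \fm$ and $b \in \fn$ with $a + b = 1$. A splitting
of $R \to R_a \times R_b$ would induce one over the domain
$R' = R/\fp$. But $a$ and $b$ are not units in $R'$, so Krull's
theorem gives $\bigcap_n a^nR' = \bigcap_n b^nR' = 0$. Hence all
linear maps $R'_a \times R'_b \to R'$ are zero.

For the other two statements, we may by (1) assume that $R$ is
local, with maximal ideal $\fm$ and completion $\hat R$. We use
the following observation. Suppose that $R/\fm^n \to S/\fm^nS$ is
bijective for all $n$. Then any splitting $\tau \colon S \to R$
induces the inverse bijections. So it agrees with the canonical
map $S \to \hat R$, whose image therefore lies in $R$.

``(2)'': The henselisation $R^h \subseteq \hat R$ is the union of
the images of the \'etale algebras $S$ with $S/\fm S = R/\fm$.
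These are faithfully flat, and the observation applies to them.
Hence $R^h = R$ if all \'etale covers split.

Conversely, let $R$ be henselian and $S$ be faithfully flat and
finitely presented. By \cite[Corollaire~17.16.2]{EGA}, there is an
algebra map from $S$ to a quasi-finite, faithfully flat and
finitely presented algebra. By
\cite[Th\'eor\`eme~18.5.11]{EGA}, the latter has a local factor
$S'$ that is finite over $R$. This is a nonzero free module, and
$1$ is part of a basis. Composing $S \to S'$ with the
corresponding coordinate functional splits $R \to S$.

``(3)'': If $R \to \hat R$ splits, the observation gives
$R = \hat R$. Conversely, a complete ring is pure-injective by
Lemma~\ref{pureinj}~(1), so all faithfully flat maps out of it
split.
\end{proof}

\begin{example}
Statement (1) needs the Noetherian assumption. Let $R$ be the ring
of continuous real functions on a topological space, and let
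$f_1,\ldots,f_l$ generate the unit ideal. Normalising the
functions $\max(0, 2|f_i| - \max_j |f_j|)$ gives a partition of
unity $(\rho_i)$ such that $f_i$ has no zero on the support of
$\rho_i$. Then $(g_i) \mapsto \sum_i \rho_i g_i$ splits
$R \to \prod_i R_{f_i}$. So over this ring, local projectivity
descends along all Zariski covers.
\end{example}

\subsection{Finite covers}
Recall that a Noetherian domain is a \emph{splinter} if all its
module-finite ring extensions split. Regular domains are splinters
by the direct summand theorem \cite{Andre}. Theorem~\ref{main2}
turns this notion, and that of Frobenius splitting, into descent
properties:

\begin{corollary}
Let $R$ be a Noetherian domain that is not complete local.
\begin{enumerate}
\item All module-finite ring extensions of $R$ descend local
projectivity if and only if $R$ is a splinter.
\item If $R$ has prime characteristic, then its Frobenius map
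descends local projectivity if and only if $R$ is Frobenius split.
\end{enumerate}
\end{corollary}

\begin{example}
Let $k$ be a field. The normalisation
$k[t^2,t^3] \subset k[t]$ does not split, since a splitting $\tau$
would satisfy $t^2\tau(t) = \tau(t^3) = t^3$. So there is a flat
Mittag-Leffler module on the cusp that is not locally projective,
but becomes so on the affine line. Over $k[[t^2,t^3]]$, no such
module exists by Lemma~\ref{pureinj}~(2).
\end{example}

\subsection{The example $\Z$}

\begin{proof}[Proof of Theorem~\ref{integers}]
Apply Proposition~\ref{testmodule} to
\[
 R = \Z, \qquad S = \prod_{p \text{ prime}} \Z[1/p],
 \qquad \kappa = \aleph_1.
\]
Here $\fc = 0$. The sets $B$, $\U$ and $T$ in the construction
have cardinality at most $2^{\aleph_0}$, hence so has $M$. It is
flat, so torsion-free. For $n \ge 2$, any prime divisor of $n$
yields a ring map $S \to \Z[1/n]$. Thus $M[1/n]$ is a base change
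of $S \otimes M$ and is locally projective.

We claim that every additive map $\tau \colon S \to \Z$ satisfies
$\tau(1) = 0$. It vanishes on each factor $\Z[1/p]$, as this group
is $p$-divisible. Enumerating the primes, we may restrict $\tau$
to $\Z^\N \subset S$, where it vanishes on all $e_n$. Write
$1 = 2^n a_n + 3^n b_n$ with integers $a_n, b_n$. The value of
$\tau$ on $(2^n a_n)_n$ is divisible by every power of $2$, and
its value on $(3^n b_n)_n$ by every power of $3$. Both are
therefore zero, which proves the claim.

By Proposition~\ref{testmodule}~(3), every homomorphism $M \to \Z$
vanishes on the nonzero element $x$. So $M$ does not embed into a
product of copies of $\Z$.
\end{proof}

\end{document}
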